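# One bias is enough: universal approximation with a single shared bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov and Xanthos proved that the neurons $\nu\Phi(Ax+b)$ on a locally convex space span a dense set of continuous functions exactly when the activation $\Phi$ is not a polynomial. We show that on a Fréchet space all neurons can share one bias $b$, chosen before the target function. Generic biases with $\Phi(b)\ne0$ work, and in the separable case almost all of them work. For scalar activations the exceptional biases form a $\sigma$-porous set, and a countable set if the activation is locally Hölder. We also characterize the activations that are universal for vector-valued approximation without readouts.

## 1. Known and new results

Throughout, $X,E,F$ are nonzero real Hausdorff locally convex spaces. Spaces of continuous functions carry the compact-open topology. For a continuous map $\Phi:E\to F$ and a *bias* $b\in E$, put
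$$\mathcal N_b=\operatorname{span}\{x\mapsto \nu\Phi(Ax+b):\ \nu\in F^*,\ A\in\mathcal L(X,E)\}\subset C(X).$$
Call $\Phi$ a *polynomial* if, for some $m$, all functions $t\mapsto\nu\Phi(y+tv)$ are polynomials of degree $<m$. This agrees with the usual notion [BX, Theorem 2.6].

### Previous results

The main theorem of Bilokopytov and Xanthos [BX, Theorem 2.6] says, for $X=E$, that $\sum_{b\in E}\mathcal N_b$ is dense if and only if $\Phi$ is not a polynomial. It improves a theorem of Benth, Detering and Galimberti [BDG] and extends the scalar theorem of Leshno, Lin, Pinkus and Schocken [LLPS]. Later work treats other input spaces [I], $L^p$ norms [Gal] and weighted approximation with derivatives [ST]. In these results the bias varies between neurons.

For scalar activations, Hornik [H] proved universality for every locally Riemann integrable non-polynomial function. He also showed that one bias suffices if the activation is locally analytic. More generally, one bias suffices if the activation is $C^\infty$ and non-polynomial on some interval. Indeed, by the Corominas–Sunyer Balaguer theorem there is then a point where no derivative vanishes; see [P, §3]. Special cases such as ReLU can be treated by hand.

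To my knowledge, no single-bias theorem was known for general continuous activations, even on $\mathbb R$. The usual reduction to the smooth case is by mollification, which uses an interval of biases.

### New results

**Theorem 1.** *Let $\Phi:E\to F$ be continuous and not a polynomial. There is a meagre $F_\sigma$ set $S\subset E$, independent of $X$, such that for every $b\notin S$,*
$$\overline{\mathcal N_b}=\begin{cases}C(X),&\Phi(b)\neq0,\\ \{f\in C(X):f(0)=0\},&\Phi(b)=0.\end{cases}$$
*Operators $A$ of rank at most one suffice. Moreover:*

*(a) If $E$ is Baire (for example, Fréchet), every open set on which $\Phi\not\equiv0$ contains a point $b$ with $\mathcal N_b$ dense.*

*(b) If $E$ is a separable Fréchet space, $S$ is null for every Gaussian measure of full support.*

*(c) For arbitrary $E$, every open set on which $\Phi\not\equiv0$ contains a sequence $(b_m)$ with $\sum_m\mathcal N_{b_m}$ dense. There is an example, with $E$ normed, in which no finite set of biases suffices.*

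Part (c) already contains the density theorem of [BX]. By (a), on a Baire space $\Phi$ is non-polynomial if and only if a single $\mathcal N_b$ is dense.

A set $A\subset\mathbb R$ is *porous* if $\limsup_{t\to0}\operatorname{dist}(b+t,A)/|t|>0$ for each $b\in A$. Countable unions of porous sets are called *$\sigma$-porous*. They are both meagre and Lebesgue null.

**Theorem 2.** *Let $\varphi:\mathbb R\to\mathbb R$ be locally Riemann integrable and not a.e. equal to a polynomial. There is a $\sigma$-porous set $S$, countable if $\varphi$ is locally Hölder, with the following property.*

*Let $b\notin S$ be a continuity point with $\varphi(b)\ne0$. Then, for every $d$, every $f\in C(\mathbb R^d)$ can be approximated uniformly on compact sets by sums*
$$\sum_j c_j\,\varphi(w_j\cdot x+b).$$
*If $\varphi$ is not a.e. a polynomial on any neighbourhood of $b$, the $w_j$ can be taken in any prescribed neighbourhood of $0$.*

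Finally, [BX, Theorem 3.10] proves vector-valued density, without the readouts $\nu$, for $\Phi(y)=ry^++sy^-$ ($s\neq-r$) on a Banach lattice. Remark 3.11 there raises the problem of treating more general maps. We solve it.

**Theorem 3.** *Let $\Phi:E\to F$ be continuous. The maps $x\mapsto\Phi(Ax+b)$, with $A\in\mathcal L(X,E)$ and $b\in E$, span a dense subspace of $C(X,F)$ if and only if $\nu\Phi$ is not a polynomial for any nonzero $\nu\in F^*$.*

The main work is in Section 2. If a bias $b$ fails, the Mellin transform of the activation centred at $b$ continues analytically. Differentiating in $b$ shifts the Mellin variable. If many biases fail, we can differentiate along them, and the shift removes all but finitely many singularities.

## 2. A rigidity theorem

Fix $m\ge1$ and a locally bounded measurable $\varphi:\mathbb R\to\mathbb R$. Put
$$h_b(x)=\varphi(b+x)+(-1)^m\varphi(b-x),\qquad f_b(t)=h_b(e^{-t}).$$
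For $g\in L^1(0,\infty)$ write $\hat g(s)=\int_0^\infty g(u)e^{-su}\,du$. Call $b$ *deficient* if there is $g\in L^1(0,\infty)$ with $\hat g(m)\ne0$ and
$$\int_0^\infty f_b(t+u)g(u)\,du=0\tag{1}$$
for all sufficiently large $t$.

**Proposition 4.** *For every deficient $b$ outside a $\sigma$-porous set, $h_b$ agrees a.e. near $0$ with a polynomial of degree $<m$. If $\varphi$ is locally Hölder, the exceptional set is countable.*

Both deficiency and the conclusion are local. Using countably many smooth cutoffs and translations, we may assume in this section that $\varphi$ is bounded and vanishes outside $[0,1]$. Let $B$ be the set of deficient points in $(0,1)$.

For $b\in(0,1)$ and $\operatorname{Re}s<0$ define
$$U_b(s)=\int_0^1h_b(x)x^{-s-1}dx=\int_0^\infty f_b(t)e^{st}dt=\int_0^1\varphi(y)\kappa_s(y-b)\,dy,\tag{2}$$
where $\kappa_s(y)=(\operatorname{sgn}y)^m|y|^{-s-1}$. This function is holomorphic, and $|U_b(s)|\le C/|\operatorname{Re}s|$.

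### 2.1. Analytic continuation

For each $b\in B$ fix a function $g$ as in (1). Translating and rescaling $g$, we arrange that (1) holds for all $t\ge0$ and that $\|g\|_1=1$. Put
$$M=\hat g,\qquad Z=\{s:\operatorname{Re}s\ge0,\ M(s)=0\}.$$
Then $|M|\le1$ and $m\notin Z$.

The closed set $Z$ is discrete in the open right half-plane. It contains no interval of the imaginary axis, by reflection and the identity theorem. Hence $G\setminus Z$ is connected and dense in $G$ for every convex open $G\subset\mathbb C$.

The next lemma is the classical Banach algebra argument for the Carleman transform; compare Domar [D].

**Lemma 5.** *For $b\in B$, the function $U_b$ extends holomorphically to $\mathbb C\setminus Z$, and*
$$|M(s)U_b(s)|\le C/\operatorname{Re}s\qquad(\operatorname{Re}s>0,\ s\notin Z).\tag{3}$$

*Proof.* Let $\mathcal A=\mathbb C\delta\oplus L^1(0,\infty)$ be the unital convolution algebra. Its characters are the evaluations of the Laplace transform at points $z$ with $\operatorname{Re}z\ge0$ and at $\infty$. Let $I$ be the closed ideal generated by $g$. By (1), the bounded functional $\Lambda(c\delta+w)=\int_0^\infty f_bw$ vanishes on $I$.

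Put $\rho(u)=e^{-u}$. The transform of $\delta-(s+1)\rho$ is $(z-s)/(z+1)$. The characters of $\mathcal A/I$ correspond to $Z\cup\{\infty\}$, so this element is invertible modulo $I$ when $s\notin Z$. Thus
$$r(s)=[\rho]\,[\delta-(s+1)\rho]^{-1}\in\mathcal A/I$$
is holomorphic off $Z$. For $\operatorname{Re}s<0$, comparing transforms shows that $r(s)$ is the class of $u\mapsto e^{su}$. So $\Lambda r(s)$ extends $U_b$.

For $\operatorname{Re}s>0$ let $q_s(u)=\int_u^\infty g(v)e^{-s(v-u)}dv$. Then
$$\|q_s\|_1\le\frac1{\operatorname{Re}s},\qquad \hat q_s(z)=\frac{M(s)-M(z)}{z-s}.$$
Hence $(\delta-(s+1)\rho)*q_s=M(s)\rho-\rho*g$. This gives $[q_s]=M(s)r(s)$, and (3) follows. ∎

In particular, $U_b$ is meromorphic in $\operatorname{Re}s>0$. Let $\Omega_b\supset\mathbb C\setminus Z$ be the largest open set to which $U_b$ extends holomorphically. It is well defined and connected, because $\mathbb C\setminus Z$ is dense and connected. It contains the open left half-plane and the point $m$.

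The next lemma is a variant of Krein's theorem on entire functions of bounded type.

**Lemma 6.** *Let $b\in B$. Suppose that $U_b$ is meromorphic in $\mathbb C$, with only simple poles, all lying in*
$$J=\{j\in\mathbb Z:\ 0\le j<m,\ j\equiv m \bmod 2\}.$$
*Then $h_b$ agrees a.e. near $0$ with a polynomial of degree $<m$.*

*Proof.* Choose $p(x)=\sum_{j\in J}c_jx^j$ so that $W(s)=U_b(s)-\sum_{j\in J} c_j/(j-s)$ is entire. For $\operatorname{Re}s<0$,
$$W(s)=\int_0^\infty(h_b-p)(e^{-t})e^{st}dt.$$
We show that $W$ has exponential type.

The function $v=-\log|M|$ is nonnegative and superharmonic in $\operatorname{Re}s>0$, and $v(m)<\infty$. For $r\ge m$, let $s_r$ minimize $v$ on the disc $|s-3r|\le r$. The Green function $\log|(s+3r)/(s-3r)|$ is at most $\log7$ on the boundary of this disc. The minimum principle gives
$$v(m)\ge\frac{v(s_r)}{\log7}\log\frac{3r+m}{3r-m},$$
so $v(s_r)=O(r)$.

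For $0<\sigma<r$, the Poisson inequality in the half-plane $\operatorname{Re}s>\sigma$, applied at $s_r$, yields
$$\int_{-r}^rv(\sigma+it)\,dt\le Cr\,v(s_r)=O(r^2).$$
Integrate in $\sigma$. Using (3), the bound for $U_b$ in the left half-plane, and the local integrability of logarithms, we get
$$\int_{|s|<r}\log^+|W|\,dA=O(r^3).$$
The sub-mean inequality on the disc with centre $s$ and radius $|s|$ now gives $\log^+|W(s)|=O(|s|)$.

By the Paley–Wiener theorem, applied on the line $\operatorname{Re}s=-1$, the $L^2(0,\infty)$ function $(h_b-p)(e^{-t})e^{-t}$ has bounded support. So $h_b=p$ a.e. just to the right of $0$, and by parity on both sides. ∎

### 2.2. Differentiation in the bias

Let $k\ge2$ be even, and put
$$R_k(s)=\frac{(s+1)\cdots(s+k)}{k!}\,U_b(s+k).$$
For $\operatorname{Re}s<-k$ we have $\kappa_s\in W^{k,1}_{\rm loc}$ and $\kappa_s^{(k)}=(s+1)\cdots(s+k)\kappa_{s+k}$. By (2), $U_b(s)$ is then $C^k$ in $b$, and
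$$\partial_b^kU_b(s)=k!\,R_k(s).\tag{4}$$

Given distinct points $b_n\to b$, let $Q_n(s)$ be the divided difference of $c\mapsto U_c(s)$ at the nodes $b_n,\dots,b_{n+k}$. By the Hermite–Genocchi formula, a $k$-th divided difference of a $C^k$ function $u$ is an average of $u^{(k)}/k!$ over the convex hull of the nodes. Hence
$$Q_n(s)\to R_k(s)\qquad(\operatorname{Re}s<-k).\tag{5}$$

Put $s_*=-1$ if $m$ is even and $s_*=-2$ if $m$ is odd. Then $\kappa_{s_*}(y)$ equals $1$ or $y$, respectively. So $U_c(s_*)$ is affine in $c$, and
$$Q_n(s_*)=0.\tag{6}$$

Consider the following property of a point $b\in B$.

> **(P)** $U_b$ is meromorphic in $\mathbb C$. For every even $k\ge2$, the function $R_k$ has no pole in $\Omega_b$ and vanishes at $s_*$.

*Property (P) implies the hypothesis of Lemma 6.* Let $\lambda$ be a pole of $U_b$, and take an even $k>\operatorname{Re}\lambda$. Since $\lambda-k\in\Omega_b$, the factor $(s+1)\cdots(s+k)$ must cancel this pole. So the pole is simple and $\lambda$ is a nonnegative integer.

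That factor has a simple zero at $s_*$, and $R_k(s_*)=0$. Hence no $s_*+k$ is a pole. This excludes all nonnegative integers of parity opposite to $m$. Finally, $m\in\Omega_b$ excludes $m$ and all $m+k$. So all poles lie in $J$.

It remains to prove (P) outside a small set.

### 2.3. Property (P) holds outside a σ-porous set

Let $K$ range over finite unions of closed discs with rational centres and radii, and let $L\in\mathbb N$. Put
$$B_{K,L}=\{c\in B:\ K\subset\Omega_c,\ \sup_K|U_c|\le L\}.$$
For each pair $(K,L)$, discard the points $c\in B_{K,L}$ at which $\operatorname{dist}(c+t,B_{K,L})\ne o(|t|)$. In total a $\sigma$-porous set is discarded. Fix a remaining point $b\in B$.

Let $G$ be any domain with compact closure in $\Omega_b$. Then $b\in B_{K,L}$ for some $K\supset\overline G$ and some $L$. So we can choose nodes
$$b_n\in B_{K,L},\qquad b_n=b+2^{-n}(1+o(1)).$$
These nodes depend on $G$. For large $n$, the functions $Q_n$ and $D_n=Q_{n+1}-Q_n$ are holomorphic on $G$. Write $\sigma=\operatorname{Re}s$. We claim that, for $s\in G$ and with $C$ independent of $n$,
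$$|D_n(s)|\le C2^{nk},\tag{7}$$
$$|D_n(s)|\le C\,2^{n(k+\sigma)}/|\sigma|\qquad\text{if }-k-\tfrac34\le\sigma<0.\tag{8}$$

Indeed, $D_n$ is a combination of $U_{b_n},\dots,U_{b_{n+k+1}}$ with coefficients $O(2^{nk})$. This proves (7).

For (8), use the last integral in (2). The range $|y-b|\le4\cdot2^{-n}$ contributes at most
$$C2^{nk}\int_0^{6\cdot2^{-n}}y^{-\sigma-1}dy.$$
For the remaining range, note that $D_n$ is $b_{n+k+1}-b_n$ times a divided difference of order $k+1$. That range therefore contributes at most
$$C2^{-n}\int_{4\cdot2^{-n}}^\infty y^{-\sigma-k-2}dy.$$
Both expressions satisfy (8).

We use the *two-constants theorem* [R, §4.3] in the following form. Let $\Delta$ be a closed disc in a smoothly bounded domain $G$. Let $\omega>0$ be the harmonic measure of $\partial\Delta$ in $G\setminus\Delta$, extended by $1$ on $\Delta$. A holomorphic function bounded by $A_1$ on $\Delta$ and by $A_2$ on $G$ is bounded pointwise by $A_1^\omega A_2^{1-\omega}$.

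**Step 1: $U_b$ is meromorphic in $\mathbb C$.** Take $k=2$ and fix $t\in\mathbb R$. Choose a smoothly bounded domain $G$, relatively compact in $\{\sigma>-5/2\}\setminus Z$, that contains $-2+it$ and $m$. Choose a closed disc $\Delta\subset G\cap\{\sigma>1/2\}$. Consider
$$\widetilde D_n(s)=2^{-n(2+s)}D_n(s).$$
Using (7) where $\sigma\ge-1/n$ and (8) elsewhere, we get $|\widetilde D_n|\le Cn$ on $G$. By (7), $|\widetilde D_n|\le C2^{-n/2}$ on $\Delta$. The two-constants theorem gives $|\widetilde D_n|\le Cn2^{-cn}$ near $-2+it$, for some $c>0$.

Hence $\sum D_n$, and with it $(Q_n)$, converges uniformly on a small disc centred at $-2+it$. By (5), the limit equals $R_2$ on the left half of this disc. So $U_b$ continues meromorphically from the left to a disc centred at $it$. That disc minus $Z$ is connected, so this continuation agrees with the one in Lemma 5. Since $t$ was arbitrary, Step 1 is proved.

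**Step 2: the assertions about $R_k$.** Now $\mathbb C\setminus\Omega_b$ is closed and discrete. Fix an even $k\geq2$. Let $\Delta$ be the closed disc with centre $-k-\frac12$ and radius $\frac14$. Let $G_0$ be any domain, relatively compact in $\Omega_b$, that contains $\Delta$ and $s_*$.

As smoothly bounded domains $G$ exhaust $\Omega_b$, the harmonic measures $\omega$ increase to a bounded harmonic function on $\Omega_b\setminus\Delta$ with boundary value $1$ on $\partial\Delta$. Its isolated singularities are removable, and then so is its singularity at $\infty$. Thus it is identically $1$, and $\omega\to1$ locally uniformly.

Choose $\theta<1$ with $k(1-\theta)<\theta/4$. Then choose $G\supset\overline{G_0}$ with $\omega\ge\theta$ on $G_0$, and choose nodes for this $G$. By (8), $|D_n|\le C2^{-n/4}$ on $\Delta$. Together with (7), this gives
$$\sup_{G_0}|D_n|\le C\,2^{n(k(1-\theta)-\theta/4)}.$$
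So $Q_n$ converges uniformly on $G_0$ to a holomorphic function. By (5) and the identity theorem, the limit is $R_k$. By (6), it vanishes at $s_*$. Since $G_0$ was arbitrary, (P) holds.

### 2.4. The Hölder case

Suppose that $\varphi$ is Hölder with exponent $\alpha>0$, and let $b\in B$. The formula
$$U_b(s)=-\frac{h_b(0)}s+\int_0^1(h_b(x)-h_b(0))x^{-s-1}dx\tag{9}$$
continues $U_b$ meromorphically to $\operatorname{Re}s<\alpha$. With Lemma 5, this shows that $U_b$ is meromorphic in $\mathbb C$.

Fix an even $k\ge2$ and put $\Pi=\{\operatorname{Re}s>-k-1\}$. We use the standard factorization theory of bounded holomorphic functions [Gar, Chapter II].

**Claim.** *There is a holomorphic function $\Theta_b$ on $\Pi$, with $|\Theta_b|\le1$ and no zeros in $\Omega_b$, such that $\Theta_bU_b$ is bounded and holomorphic on $\Pi$.*

The nonzero poles $\lambda$ of $U_b$ satisfy $\operatorname{Re}\lambda\ge\alpha$. By (3) they are zeros of $M$, counting multiplicity, so $\sum\operatorname{Re}\lambda/(1+|\lambda|^2)<\infty$. Hence
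$$\sum\frac{\operatorname{Re}\lambda+k+1}{1+|\lambda|^2}<\infty.$$
So there is a Blaschke product $\beta$ for $\Pi$ whose zeros are exactly the poles of $U_b$. By (9), $\beta U_b$ is bounded on $\Pi\cap\{\operatorname{Re}s\le\alpha/2\}$.

In the half-plane $\operatorname{Re}s>\alpha/2$, the function $M$ is bounded and extends holomorphically across the boundary line. It therefore factors there as $e^{-\tau s}\beta_1O$, with $\tau\ge0$, a Blaschke product $\beta_1$ and an outer function $O$. By (3), $M\beta U_b$ is bounded there. It is divisible by $\beta_1$, because $\beta U_b$ is holomorphic.

Thus $e^{-\tau s}\beta U_b$ is a bounded function divided by an outer function, and its boundary values are bounded. By Smirnov's maximum principle it is bounded. The function $\Theta_b=e^{-\tau(s+k+1)}\beta$ proves the claim.

The set $\{(b,\Theta_b):b\in B\}$ lies in the separable metrizable space $\mathbb R\times\operatorname{Hol}(\Pi)$, so it has only countably many isolated points. For every other $b\in B$, there are distinct $b_n\in B$ with $b_n\to b$ and $\Theta_{b_n}\to\Theta_b$ locally uniformly. With these nodes, put
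$$H_n(s)=(s+k+1)^{-k}\,\Theta_{b_n}(s)\cdots\Theta_{b_{n+k}}(s)\,Q_n(s).$$

Each $H_n$ is bounded and holomorphic on $\operatorname{Re}s\ge-k-\frac12$. On the boundary line, (4) gives $|Q_n(s)|\le C(1+|s|)^k$, with $C$ independent of $n$. By the Phragmén–Lindelöf principle, the $H_n$ are uniformly bounded on the half-plane.

By (5) and Vitali's theorem, they converge on $\operatorname{Re}s>-k-\frac12$ to a holomorphic function, which must be $(s+k+1)^{-k}\Theta_b^{k+1}R_k$. By (6), it vanishes at $s_*$. Now $\Theta_b$ has no zeros in $\Omega_b$, and $R_k$ has no poles in $\operatorname{Re}s<-k$. So the assertion of (P) holds for this $k$.

Taking the union of the countable exceptional sets over $k$ completes the proof of Proposition 4. ∎

## 3. Proof of Theorem 2

For $0<\varepsilon\le\infty$, let $V_b^\varepsilon$ be the uniform closure on $[-1,1]$ of $\operatorname{span}\{\varphi(b+ax):|a|<\varepsilon\}$. Derivatives of $\varphi$ are taken in the sense of distributions.

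**Proposition 7.** *Let $\varphi$ be locally Riemann integrable and let $m\ge1$. The following hold at all continuity points $b$ outside a $\sigma$-porous set, which is countable if $\varphi$ is locally Hölder.*

*(i) If $b\in\operatorname{supp}\varphi^{(m)}$, then $x^m\in V_b^\varepsilon$ for every $\varepsilon>0$.*

*(ii) If $\varphi^{(m)}\ne0$, then $x^m\in V_b^\infty$.*

*Proof.* Let $b$ be a continuity point with $x^m\notin V_b^\varepsilon$.

**Step 1: $b$ is deficient.** The function $\psi(y)=\int_0^1h_b(uy)\,du$ is continuous. The Riemann sums $\frac1n\sum_{j=1}^nh_b(jy/n)$ converge to it uniformly on each interval $[-a,a]$. Indeed, for $|y|\le\eta$ the error is at most the oscillation of $h_b$ on $[-\eta,\eta]$. For $|y|\ge\eta$ it is at most $\eta^{-1}$ times the difference of the Darboux sums for a partition of $[-a,a]$ of mesh at most $a/n$.

Thus $\psi(a\,\cdot)\in V_b^\varepsilon$ for $0<a<\varepsilon$. These functions have the parity of $x^m$. By Hahn–Banach, there is a finite signed measure $\mu$ on $[0,1]$ with
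$$\int x^md\mu\ne0,\qquad\int\psi(ax)\,d\mu(x)=0\quad(0<a<\varepsilon).$$
Subtract from $\mu$ its image under $x\mapsto x/2$. This preserves both properties and removes any atom at $0$.

Let $\tilde\mu$ be the image of $\mu$ under $x\mapsto-\log x$. Put $g=\tilde\mu*\rho$, where $\rho(u)=e^{-u}$ for $u>0$. Then $\hat g(m)=(m+1)^{-1}\int x^md\mu\ne0$. Since $\psi(e^{-t})=\int_0^\infty f_b(t+u)\rho(u)\,du$, equation (1) holds whenever $e^{-t}<\varepsilon$.

So $b$ is deficient. Assume from now on that $b$ lies outside the exceptional set of Proposition 4. Then $h_b=p$ a.e. near $0$, for a polynomial $p$ of degree $<m$.

**Step 2: if $\varepsilon=\infty$, then $h_b=p$ a.e. on $\mathbb R$.** Now (1) holds for all real $t$. The function $\int_0^\infty p(e^{-t-u})g(u)\,du$ is a polynomial in $e^{-t}$ that vanishes for large $t$, so it vanishes identically. Hence $w(t)=(h_b-p)(e^t)$ satisfies $w*g=0$.

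Both $w$ and $g$ are locally integrable with supports bounded below. Titchmarsh's theorem [T] says that the convolution of two such functions vanishes only if one of them vanishes a.e. So $w=0$ a.e., and parity gives the assertion.

**Step 3: centres of symmetry.** Put $T=\varphi^{(m)}$, so that $h_b^{(m)}(x)=T(b+x)+T(b-x)$. For $0<\delta\le\infty$, let $A_\delta$ be the set of $c$ such that $T(c+\cdot)$ is odd on $(-\delta,\delta)$. By Step 1, $b\in A_{1/n}$ for some $n$. If $\varepsilon=\infty$, Step 2 gives $b\in A_\infty$.

Suppose that $b\in A_\delta$ is a limit of other points $c_j\in A_\delta$. Composing the two reflections gives
$$T(y+2(c_j-b))=T(y)\qquad\text{on }|y-b|<\delta-|c_j-b|.$$
Passing to the limit in the difference quotients gives $T'=0$ on $(b-\delta,b+\delta)$. Being constant there and odd about $b$, the distribution $T$ vanishes there.

Add to the exceptional set the countably many isolated points of the sets $A_{1/n}$ and $A_\infty$. For the remaining $b$, we have shown that $x^m\notin V_b^\varepsilon$ implies $b\notin\operatorname{supp}T$, and that $x^m\notin V_b^\infty$ implies $T=0$. ∎

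We will use the following standard fact. By polarization, the powers $\ell^m$ ($\ell\in X^*$, $m\ge1$) span an algebra. This algebra separates points, and its only common zero is $0$. By Stone–Weierstrass,
$$\overline{\operatorname{span}}\{\ell^m:\ \ell\in X^*,\ m\ge1\}=\{f\in C(X):f(0)=0\}.\tag{10}$$

To prove Theorem 2, let $S$ be the union over $m$ of the exceptional sets in Proposition 7. Let $b\notin S$ be a continuity point with $\varphi(b)\neq0$, and let $K\subset\mathbb R^d$ be compact.

For all sufficiently small $w$ we have $|w\cdot x|\le1$ on $K$. By (ii), each $(w\cdot x)^m$ is then a uniform limit on $K$ of combinations of the functions $\varphi(b+a\,w\cdot x)$. The weight $0$ supplies the constants. Homogeneity and (10) give the first assertion.

If $\varphi$ is not a.e. a polynomial near $b$, then $b\in\operatorname{supp}\varphi^{(m)}$ for every $m$. By (i) we may take $|a|<1$, which gives the second assertion. ∎

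## 4. Proof of Theorem 1

Let $V_b\subset C[-1,1]$ be the closed span of the functions $t\mapsto\nu\Phi(b+tv)$, with $\nu\in F^*$ and $v\in E$. Put
$$S_m=\{b\in E:t^m\notin V_b\},\qquad S=\bigcup_{m\ge1}S_m.$$
The function $b\mapsto\operatorname{dist}(t^m,V_b)$ is an infimum of continuous functions. So each $S_m$ is an $F_\sigma$ set.

Let $b\notin S_m$ and $\ell\in X^*$. Given a compact subset of $X$, rescale $\ell$ so that $|\ell|\le1$ on it, and use the operators $Ax=\ell(x)v$. This shows that $\ell^m\in\overline{\mathcal N_b}$.

If $\Phi(b)\ne0$, the operator $A=0$ supplies the constants. If $\Phi(b)=0$, every element of $\mathcal N_b$ vanishes at $0$. By (10), the formula for $\overline{\mathcal N_b}$ holds for all $b\notin S$. It remains to show that $S$ is small.

**Lemma 8.** *Let $L\subset E$ be a finite-dimensional affine subspace. Suppose that some $q=\nu\Phi|_L$ is not a polynomial of degree $<m$. Then $S_m\cap L$ is Lebesgue null in $L$.*

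*Proof.* Identify $L$ with $\mathbb R^d$ and fix $v\ne0$. Consider the Borel set of those $b\in S_m\cap L$ for which $t\mapsto q(b+tv)$ is not a polynomial of degree $<m$. By Proposition 7(ii), it meets each line parallel to $v$ in a null set. By Fubini it is null.

Suppose that $S_m\cap L$ has positive measure. Apply the preceding observation to a countable dense set of directions, and use continuity. We obtain a set of positive measure of points $b$ such that $q$ is a polynomial of degree $<m$ on every line through $b$.

For such a point $b$ and a test function $\eta$, the function
$$t\mapsto\int q(y+t(y-b))\,\eta(y)\,dy$$
is a polynomial of degree $<m$. Its $m$-th derivative at $0$ is therefore
$$\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,\langle\partial^\alpha q,\ (y-b)^\alpha\eta\rangle=0.$$
The formula for the derivative is clear for smooth $q$. It extends to continuous $q$ by approximation, after the substitution $z=y+t(y-b)$.

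The left side is a polynomial in $b$ that vanishes on a set of positive measure, so it vanishes identically. Its coefficients of degree $m$ give $\partial^\alpha q=0$ for all $|\alpha|=m$. This contradicts the hypothesis. ∎

**Meagreness and (a).** For each $m$ there is a line on which some $\nu\Phi$ is not a polynomial of degree $<m$. Any point of $E$ lies in a finite-dimensional affine subspace containing this line. By Lemma 8, that point is a limit of points outside $S_m$. So the $F_\sigma$ set $S_m$ has empty interior, and $S$ is meagre. Since $\{\Phi\ne0\}$ is open, (a) follows.

**Proof of (b).** A Gaussian measure of full support on $E$ is the law of a series $y_0+\sum_j\xi_jv_j$. Here the $\xi_j$ are independent standard normal variables, and the $v_j$ are linearly independent with dense span [Bo, §§3.5–3.6].

Fix $m$. Choose $\nu,y_1,v$ such that the $m$-th difference of $\nu\Phi$ at $y_1$ with step $v$ is nonzero. Put $E_n=\operatorname{span}\{v_j:j\le n\}$. Let $O_n$ be the set of $y$ such that $\nu\Phi$ is not a polynomial of degree $<m$ on $y+E_n$.

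The set $O_n$ is open and invariant under translation by $E_n$. The sets $O_n$ cover $E$, because $y_1$ and $v$ can be approximated from $y+E_n$ and $E_n$, respectively. Conditioning on $(\xi_j)_{j>n}$ and applying Lemma 8 shows that $S_m\cap O_n$ is null. Hence $S$ is null.

**Proof of (c).** In the given open set, choose $b_0$ with $\Phi(b_0)\ne0$, and choose $b_m\notin S_m$ for each $m\ge1$. By (10), $\sum_m\mathcal N_{b_m}$ is dense.

For the example, let $E=c_{00}$ be the space of finitely supported sequences with the supremum norm. Let $F=\mathbb R$ and
$$\Phi(y)=\sum_{n\ge1}\frac{y_n^{2n}}{n!}.$$
This map is continuous and not a polynomial. Any finite set of biases is supported in the first $N$ coordinates, for some $N$. Restrict a network with these biases to a line through $0$. Its odd part is then a polynomial of degree at most $2N$. So these networks cannot approximate $\ell^{2N+1}$ for $\ell\neq0$. ∎

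## 5. Proof of Theorem 3

Suppose that $\nu\ne0$ and that $\nu\Phi$ is a polynomial of degree $<m$ on every line. Then the same holds for $\nu f$, for every $f$ in the closed span. It fails for $f=\ell^mz$ with $\ell\ne0$ and $\nu(z)\ne0$. So the condition is necessary.

For sufficiency we adapt the classical mollification argument, as in [BX, §2.1]. Let $\Lambda\in C(X,F)^*$ annihilate the span. By Hahn–Banach, extend it to $C(X,\widehat F)$, where $\widehat F$ is the completion of $F$. Fix $\ell\in X^*$ and $m\ge0$, and define a continuous functional on $\widehat F$ by $\nu(z)=\Lambda(\ell^mz)$.

Let $\gamma(t)=\Phi(y+tv)$, with $y,v\in E$ arbitrary. Then $\Lambda\big(\gamma(s+a\ell(\cdot))\big)=0$ for all real $s,a$. The same holds for the smooth curve $\gamma*\eta$, for any test function $\eta$, because Riemann sums for the convolution converge uniformly on compact sets. Differentiating $m$ times in $a$ at $0$ gives
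$$\nu\big((\gamma*\eta)^{(m)}(s)\big)=0.$$
Hence $(\nu\gamma)^{(m)}=0$ as a distribution.

Since $\nu$ does not depend on $y$ or $v$, the map $\nu\Phi$ is a polynomial. By hypothesis, $\nu=0$. Thus $\Lambda$ annihilates all functions $\ell^mz$.

By (10), $\Lambda$ annihilates $C(X)\otimes F$. Partitions of unity on compact sets show that this space is dense in $C(X,F)$. So $\Lambda=0$, and the span is dense. ∎

## 6. Limits of Theorem 2

**The conditions on $b$.** If $\varphi(b)=0$, all networks vanish at the origin. If $\varphi$ is a polynomial near $b$, bounded weights give only polynomials of bounded degree near the origin.

**Countably many exceptions occur.** For $\varphi=2+\cos$ and $b\in\pi\mathbb Z$, all networks are even. So "countable" cannot be replaced by "finite", even for entire activations. I do not know whether the exceptional set is countable for every continuous activation.

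**Small weights cannot be replaced by an arbitrary null sequence.** This replacement is possible when the biases range over an interval on which $\varphi$ is not a polynomial [P, §3]. With one bias it can fail for every $b$, as the following example shows.

Choose $c_n>0$ with $\sum_{j>n}c_j\le10^{-n}c_n$. Then choose $\lambda_n$ increasing so fast that $a_n=\pi(n+1)/\lambda_n\to0$ and $a_n\sum_{j<n}c_j\lambda_j\le10^{-n}c_n$. Let $\varphi(t)=\sum_{n\ge1}c_n\cos\lambda_nt$. For every $b$, on $[-1,1]$,
$$\varphi(b+a_nx)/c_n=\text{const}+e_n(x)+r_n(x),$$
where $e_n(x)=\cos(\lambda_nb+\pi(n+1)x)$ and $|r_n|\le2\cdot10^{-n}$.

In $L^2[-1,1]$, the $e_n$ are orthonormal and orthogonal to $1$ and $\cos\pi x$. Also $\sum\|r_n\|_2^2<1/4$. A combination of the functions $\varphi(b+a_nx)/c_n$ with coefficient vector $\xi$ therefore has distance at least
$$\sqrt{1+|\xi|^2}-|\xi|/2\ge1/2$$
from $\cos\pi x$. So no single bias works with the weights $a_n$.

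On the other hand, the bounded sequence $e_n+r_n$ is uniformly separated, so no tail of it lies in a finite-dimensional space. Hence $\varphi$ is not a polynomial on any interval.
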